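\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bId}{\mathbf{Id}}
\newcommand{\ER}{\mathbf{ER}}
\newcommand{\Light}{\mathbf{Light}}
\newcommand{\Dark}{\mathbf{Dark}}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bmm}{\mathbf{m}}
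\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Biinterpretability for computable reducibility]{On definability and biinterpretability in the degrees of equivalence relations under computable reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the structure $\ER$ of degrees of equivalence relations on $\omega$ under computable reducibility is biinterpretable with second-order arithmetic, without parameters. The same holds for the structure of light degrees and for the structure of dark degrees. Thus none of the three has a nontrivial automorphism, and in each of them a relation is first-order definable exactly when it is induced by a degree-invariant relation definable in second-order arithmetic. In particular, the degree of the universal ceers and the class of self-full degrees are definable in $\ER$, which answers two questions of Andrews, Belin, and San Mauro.
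\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation poses a classification problem, and reducibilities compare the difficulty of such problems. For equivalence relations $R,S$ on $\omega$, the standard effective comparison is \emph{computable reducibility}: $R\leq_c S$ if some computable function $f$ satisfies
\[
x\mathrel{R}y\Leftrightarrow f(x)\mathrel{S}f(y)
\]
for all $x,y$. The resulting poset of degrees is denoted by $\ER$.

The notion comes from Ershov's theory of numberings~\cite{Ershov}, and much of the work on it concerns the initial segment $\Ceers$ of degrees of computably enumerable equivalence relations, or \emph{ceers}~\cite{GG}. Andrews and Sorbi~\cite{AS} showed that $\Ceers$ has continuum many automorphisms, and Andrews, Schweber, and Sorbi~\cite{ASS} showed that its theory is equivalent to true arithmetic. The global structure was investigated by Andrews, Belin, and San Mauro~\cite{ABS}. They defined the finite, light, and dark degrees in $\ER$, and proved that the theories of $\ER$ and of its substructures $\Light$ and $\Dark$ are computably isomorphic to second-order arithmetic. They asked whether the degree of the universal ceers is definable in $\ER$, and whether the self-full degrees are \cite[Questions 1 and 2]{ABS}. We know of no later progress on these questions.

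Knowing the complexity of a theory does not tell us which relations are definable. For that, one wants a \emph{biinterpretation without parameters}: a definable copy of the standard model of second-order arithmetic for which the relation ``the set $X$ codes a member of the degree $\bd$'' is also definable. For the Turing degrees, the complexity of the theory was found by Simpson~\cite{Simpson}, while biinterpretability was conjectured by Slaman and Woodin, who proved it equivalent to the absence of nontrivial automorphisms (see~\cite{Slaman}). A proof of the latter is announced in the recent preprint~\cite{OpenAI}; we do not use it.

In this paper, we prove that each of $\ER$, $\Light$, and $\Dark$ is biinterpretable with second-order arithmetic without parameters (Theorem~\ref{main}). It follows that these structures have no nontrivial automorphisms, and that every relation on their degrees which can be defined in second-order arithmetic is first-order definable from the ordering. No other relation can be definable, so this is the strongest possible definability theorem. It implies the result of~\cite{ABS} on the three theories and answers both questions positively (Corollary~\ref{questions}).

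Several of our tools have precedents. Minimal degrees are glued together for coding purposes in~\cite{ASS,ABS}; the generic numberings of Section~\ref{sec:coding} are variants of the generic covers of~\cite{ABS}; and exact pairs, a classical device in degree theory, are applied to ceers in~\cite{AS}. The interpretation of arithmetic in a symmetric group is due to McKenzie~\cite{McKenzie} and Shelah~\cite{Shelah}. Our construction of an action of a free group with dark orbits is in the spirit of the algorithmically finite groups of~\cite{MO,KM}.

The remainder of this section collects preliminaries. In Section~\ref{sec:def}, we define the degrees with no nontrivial self-reduction, and the property of having a unique reduction from one degree to another. In Section~\ref{sec:coding}, we use this to interpret the numberings of a countable set, together with the action of its symmetric group. In Section~\ref{sec:biint}, we show that this action determines each numbering, and we deduce the main theorem.

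\subsection{Preliminary material}
We follow the notation of~\cite{ABS}, whose results we cite by their numbers in the arXiv version. Thus $\Id$ is equality, $\Id_n$ is congruence modulo $n$, and $\bI=\{\bId_n:n\geq1\}$ is the set of degrees of the $\Id_n$. An equivalence relation is \emph{finite} if it has finitely many classes, \emph{light} if $\Id\leq_c R$, and \emph{dark} if it is neither. The \emph{uniform join} $R\oplus S$ is the disjoint union of $R$ and $S$, placed on the even and the odd numbers. We write $R\leq_F S$ if there is a computable set $C$ such that $R{\restriction}C\leq_c S$ and $R{\restriction}\overline C$ is finite.

\begin{fact}[\cite{ABS}]\label{fact}
\leavevmode
\begin{enumerate}
\item The set $\bI$, the set of finite degrees, and the degree $\bId$ are definable in $\ER$ without parameters \textup{(Theorem 2.9, Corollary 2.12, Theorem 2.21)}.
\item If $R$ has minimal degree in $\Dark$, then its classes are pairwise computably inseparable \textup{(Lemma 1.14)}.
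\item If $R$ and $S$ have a least upper bound in $\ER$, then $R\leq_F S$ or $S\leq_F R$ \textup{(Theorem 2.3)}.
\end{enumerate}
\end{fact}

It will be convenient to give names to equivalence classes. A \emph{numbering} is a function $\nu$ with domain $\omega$. Its \emph{classes} are those of its kernel $E_\nu$, and $\deg\nu$ is the degree of $E_\nu$; we say that $\nu$ \emph{represents} this degree. Write $\nu\leq\mu$ if $\nu=\mu\circ f$ for a computable $f$, and $\nu\equiv\mu$ if $\nu\leq\mu\leq\nu$. The join $\nu\vee\mu$ sends $2n$ to $\nu(n)$ and $2n+1$ to $\mu(n)$. Note that the ranges of $\nu$ and $\mu$ may overlap.

An \emph{embedding} of $\nu$ in $\mu$ is an injection $j\colon\ran\nu\to\ran\mu$ with $j\nu\leq\mu$. There is such an embedding if and only if $\deg\nu\leq\deg\mu$. A numbering is \emph{trivial} if its degree is in $\bI$, that is, if it is equivalent to a join of finitely many constants. Write $\lambda\leq^*\nu$ if $\lambda\leq\nu\vee\mu$ for some trivial $\mu$, and let $\equiv^*$ be the associated equivalence. For sets, $\subseteq^*$ and $=^*$ mean inclusion and equality up to finitely many elements. The following are immediate.
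\begin{itemize}
\item[(N1)] If $\lambda\leq\nu\vee\mu$, then $\lambda\equiv\lambda_0\vee\lambda_1$ with $\lambda_0\leq\nu$ and $\lambda_1\leq\mu$. One term may be absent, in which case we count it as trivial.
\item[(N2)] If $\lambda\leq^*\nu$, then each class of $\lambda$ whose value is outside $\ran\nu$ is computable. If there is no such class, then $\lambda\leq\nu$.
\item[(N3)] If $\nu\vee\mu$ is light, then so is $\nu$ or $\mu$.
\end{itemize}

A numbering is \emph{rigid} if its only embedding in itself is the identity.

\begin{obs}\label{obs:rigid}
Let $\xi$ be rigid. If $\deg\lambda=\deg\xi$, then $\lambda\equiv j\xi$ for a unique injection $j$ on $\ran\xi$; if also $\xi\leq\lambda$, then $\lambda\equiv\xi$. In particular, rigidity depends only on the degree. Moreover, $\xi$ has at most one computable class.
\end{obs}

\begin{proof}
If $j$ embeds $\xi$ in $\lambda$ and $h$ embeds $\lambda$ in $\xi$, then $hj$ is the identity, so $h$ and $j$ are inverse bijections. Two computable classes could be exchanged by a self-embedding.
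\end{proof}

\begin{defn}
Write $\bx\sqsubseteq\bt$ if a representative of $\bx$ has exactly one embedding in a representative of $\bt$, and this embedding is onto.
\end{defn}

In this case both representatives are rigid, so the choice of representatives does not matter. The relation $\sqsubseteq$ is transitive. By composing embeddings, we also obtain the following, which we often use implicitly.

\begin{obs}\label{obs:unique}
Suppose $\bx\sqsubseteq\bt$ and $\xi$ represents $\bx$. Then $\bt$ has a representative $\tau\geq\xi$, unique up to $\equiv$, and $\ran\tau=\ran\xi$. If $\bx\leq\bu\leq\bt$, then $\bx\sqsubseteq\bu$, and the representative $\upsilon\geq\xi$ of $\bu$ satisfies $\upsilon\leq\tau$.
\end{obs}

An \emph{atom} is a degree outside $\bI\cup\{\bId\}$ whose strict predecessors all lie in $\bI$. Every atom is finite or dark, and distinct atoms are incomparable. We also call a numbering an atom if its degree is one.

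\begin{lemma}\label{atoms}
Let $\delta$ be an atom of degree $\bp$.
\begin{enumerate}
\item If $\lambda\leq\nu\vee\delta$ and $\bp\nleq\deg\lambda$, then $\lambda\leq^*\nu$.
\item If $\bp\leq\deg(\nu\vee\mu)$, then $\bp\leq\deg\nu$ or $\bp\leq\deg\mu$.
\item If $\delta$ is rigid, then it has no computable class, and whenever $\bp\nleq\deg\nu$, the identity is the only embedding of $\delta$ in $\nu\vee\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use (N1). In (1), the term below $\delta$ is trivial. In (2), the two terms of a representative of $\bp$ cannot both be trivial, so one has degree $\bp$.

For (3), any nontrivial $\lambda\leq\delta$ has degree $\bp$, and an embedding of $\delta$ in $\lambda$ must be the identity; so $\lambda\equiv\delta$. Deleting a computable class of $\delta$ would therefore leave a trivial numbering, making $\delta$ trivial. Now let $j\delta\equiv\lambda_0\vee\lambda_1$ with $\lambda_0\leq\nu$ and $\lambda_1\leq\delta$. Then $\lambda_0$ is trivial, so $\lambda_1$ is not. As $j\delta$ is a rigid atom, $\lambda_1\equiv j\delta$. Hence $j\delta\leq\delta$, and $j$ is the identity.
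\end{proof}

Dark atoms were constructed in~\cite{AS}. We need rigid ones, which we obtain from a maximal set, as one does for minimal $m$-degrees.

\begin{lemma}\label{exist}
Let $B$ be a countable set with $|B|\geq2$, and let $\mathcal C$ be a countable set of degrees. There is a rigid atom $\delta$ with range $B$ whose degree is below no member of $\mathcal C$. If $B=\omega$ and $\mathcal C$ is empty or consists of the degree of one arithmetical relation, then $\delta$ can be taken arithmetical.
\end{lemma}

\begin{proof}
Let $M$ be a maximal set~\cite{Friedberg}, and let $\kappa(n)=|\{m<n:m\notin M\}|$. Then $E_\kappa$ is c.e., and its classes are finite intervals, each with exactly one element outside $M$. By maximality, every infinite c.e.\ set meets all but finitely many of these classes.

Let $\delta=\gamma\kappa$, where $\gamma\colon\omega\to B$ takes each value infinitely often. Let $f$ be computable. If $\ran f$ is finite, then $\delta f$ is trivial. Otherwise $\delta f$ is onto $B$, and $\delta\leq\delta f$: for all but finitely many $n$ we can search for $m$ with $\kappa f(m)=\kappa(n)$. So if $\delta$ is rigid, and hence not of computable kernel, it is an atom.

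We build $\gamma$ by finite extensions, with $\gamma(\kappa(0))$ defined at the outset. Besides making each value occur infinitely often, we take two kinds of steps for each computable $f$.

To prevent $f$ from reducing $E_\delta$ to a fixed representative $R$ of a member of $\mathcal C$, choose $n$ with $\gamma(\kappa(n))$ undefined. Define it so that $\delta(n)=\delta(0)$ if and only if $f(n)\mathrel{R}f(0)$ fails.

Next, we prevent $f$ from inducing a self-embedding other than the identity. If $\kappa f(n)=\kappa(n)$ for almost all $n$, there is nothing to do, since the classes of $\delta$ will be infinite. Otherwise, define $\gamma(\kappa f(0))$ if necessary, and choose $n$ with $\gamma(\kappa(n))$ undefined and $\kappa f(n)\neq\kappa(n)$. Define $\gamma(\kappa f(n))$ if necessary, and then define $\gamma(\kappa(n))$ so that $\delta(n)=\delta(0)$ if and only if $\delta f(n)\neq\delta f(0)$.

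Under the hypothesis of the last assertion, this construction is arithmetical.
\end{proof}

\section{Definability of rigid degrees and unique embeddings}\label{sec:def}

From now on, $\bD$ is one of $\ER$, $\Light$, $\Dark$. In this section, ``definable'' means definable in $\bD$ without parameters. Note that $\bD$ is convex in $\ER$, and that $\deg(\nu\vee\mu)\in\bD$ whenever $\deg\nu,\deg\mu\in\bD$.

\subsection{Defining probes}
A \emph{probe} is a dark atom if $\bD$ is $\ER$ or $\Dark$, and a finite atom if $\bD=\Light$. We code a probe $\bp$ by $\hat\bp=\bp$ in the first case, and by $\hat\bp=\bp\oplus\bId$ in the second. For $\bx\in\bD$, we have $\bp\leq\bx$ if and only if $\hat\bp\leq\bx$, since deleting finitely many points from a copy of $\Id$ leaves a copy of $\Id$. So the next lemma allows us to quantify over probes and to say which degrees bound them.

\begin{lemma}\label{probes}
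The set $\{\hat\bp:\bp\text{ is a probe}\}$ is definable.
\end{lemma}

\begin{proof}
For $\ER$, this follows from Fact~\ref{fact}(1). The other two cases follow from the claims below.

\begin{claim}
A minimal element $\bmm$ of $\Dark$ is an atom if and only if, for every other minimal element $\bmm'$ and every minimal upper bound $\bv$ of $\bmm,\bmm'$, the set $\{\bu:\bmm'\leq\bu\leq\bv,\ \bmm\nleq\bu\}$ is a chain.
\end{claim}

\begin{proof}
Suppose $\bmm$ is an atom. By minimality, $\bv=\deg(\delta\vee\delta')$ for some representatives $\delta,\delta'$ of $\bmm,\bmm'$. By (N1), each $\bu$ in the set is represented by the join of a trivial numbering and some $\lambda\leq\delta'$. As $\lambda$ has infinite range, its degree is $\bmm'$. So $\bu$ is $\bmm'$ or some $\bmm'\oplus\bId_k$, and these degrees form a chain.

Otherwise, $\bmm$ bounds a finite degree $\bff\notin\bI$. Let $\bmm'\neq\bmm$ be a rigid dark atom, and let $\bv=\bmm\oplus\bmm'$. By Fact~\ref{fact}(2), a reduction of $\bmm$ or $\bmm'$ to a uniform join lands in one summand. Together with (N1), this shows that $\bv$ is a minimal upper bound, and that $\bmm'\oplus\bff$ and $\bmm'\oplus\bId_k$ belong to the set. Take $k$ larger than the number of classes of $\bff$. Then $\bmm'\oplus\bff\nleq\bmm'\oplus\bId_k$ by Lemma~\ref{atoms}(1), and $\bmm'\oplus\bId_k\nleq\bmm'\oplus\bff$ by Lemma~\ref{atoms}(3).
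\end{proof}

\begin{claim}
A degree $\be$ has the form $\bp\oplus\bId$, with $\bp$ a finite atom, if and only if $\be$ is minimal in $\Light\smallsetminus\{\bId\}$ and, for every light $\by\ngeq\be$, there is $\bz\geq\by$ such that $\bz\ngeq\be$ and $\bz,\be$ have a least upper bound.
\end{claim}

\begin{proof}
Let $\be=\bp\oplus\bId$. It is minimal by (N1). Given a light $\by\ngeq\be$, let $\bz$ be the uniform join of $\omega$ copies of a representative of $\by$. A reduction of $\bp$ to $\bz$ would meet only finitely many copies, so $\bp\nleq\bz$ by Lemma~\ref{atoms}(2). In any upper bound of $\bz$ and $\be$, the image of $\bp$ meets the images of only finitely many of the copies, and the remaining ones again form a copy of $\bz$. Thus $\bz\oplus\bp$ is the least upper bound.

Conversely, suppose $\be$ satisfies the condition. Take a dark atom $\bd\nleq\be$ and put $\by=\bd\oplus\bId$. Then $\be\nleq\by$ by Lemma~\ref{atoms}(1); let $\bz$ be as in the condition. Since $\bd\leq\bz$, Lemma~\ref{atoms}(2) rules out $\bz\leq_F\be$. Least upper bounds in $\Light$ and in $\ER$ agree, so $\be\leq_F\bz$ by Fact~\ref{fact}(3). That is, $\be=\deg(\lambda\vee\varphi)$, where $\deg\lambda\leq\bz$ and $\varphi$ has finite range. Now $\lambda$ is light by (N3), and $\deg\lambda<\be$, so $\deg\lambda=\bId$. Deleting from $\lambda$ the values of $\varphi$, we see that $\be=\bff\oplus\bId$ for a finite $\bff$.

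Choose such an $\bff$ with as few classes as possible. Then $\bff\notin\bI$, and its representatives have no computable class. If $\bff'\leq\bff$ and $\bff'\notin\bI$, then $\bff'\oplus\bId=\be$ by minimality of $\be$. Hence $\bff\leq\bff'\oplus\bId$, and so $\bff\leq\bff'$. Thus $\bff$ is an atom.
\end{proof}

This completes the proof of Lemma~\ref{probes}.
\end{proof}

\subsection{Defining unique embeddings}
We detect distinct embeddings by attaching probes to their images.

\begin{defn}
Let $\bx\in\bD$ be infinite, and let $Q$ be a set of one or two probes, none of them below $\bx$. A degree $\bt\in\bD$ is a \emph{$Q$-extension} of $\bx$ if $\bx\leq\bt$ and every $\bu$ with $\bx<\bu\leq\bt$ bounds a member of $Q$.
\end{defn}

If $\xi$ represents $\bx$, and $\delta,\delta'$ have degrees in $Q$ and ranges contained in $\ran\xi$, then $\deg(\xi\vee\delta\vee\delta')$ is a $Q$-extension of $\bx$, by Lemma~\ref{atoms}(1) and (N2).

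\begin{lemma}\label{semilattice}
Suppose in addition that $\bx$ is rigid, with representative $\xi$. Then $\bx\sqsubseteq\bt$ for every $Q$-extension $\bt$ of $\bx$. The $Q$-extensions form an upper semilattice, in which the join of those represented by $\sigma,\sigma'\geq\xi$ is $\deg(\sigma\vee\sigma')$.
\end{lemma}

\begin{proof}
Let $\tau\geq\xi$ represent $\bt$. Let $j$ embed $\xi$ in $\tau$, and let $c$ be a constant numbering with value in $\ran\tau$. By Lemma~\ref{atoms}(2), the degree of $\xi\vee j\xi\vee c$ bounds no member of $Q$, so it equals $\bx$. By Observation~\ref{obs:rigid}, $\xi\vee j\xi\vee c\equiv\xi$. Hence $j$ is the identity and $\ran\tau=\ran\xi$.

Next, let $\lambda\leq\sigma\vee\sigma'$ have a degree bounding no member of $Q$, and write $\lambda\equiv\lambda_0\vee\lambda_1$ as in (N1). Then $\xi\vee\lambda_0\leq\sigma$ bounds no member of $Q$ either, so it has degree $\bx$, and $\lambda_0\leq\xi$. Likewise $\lambda_1\leq\xi$. So $\deg(\sigma\vee\sigma')$ is a $Q$-extension. It is below every $Q$-extension that bounds $\deg\sigma$ and $\deg\sigma'$, by Observation~\ref{obs:unique}.
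\end{proof}

\begin{lemma}\label{two}
Let $\xi,\tau$ represent infinite degrees $\bx,\bt\in\bD$, and suppose $\xi$ has two distinct embeddings in $\tau$. Then there are a set $Q$ of two probes not below $\bt$, a $Q$-extension $\bu$ of $\bt$, and $Q$-extensions $\bv,\bw,\bs$ of $\bx$ such that $\bu$ and $\bs$ are upper bounds of $\bv,\bw$, but no upper bound of $\bv,\bw$ is below both $\bu$ and $\bs$.
\end{lemma}

\begin{proof}
Let $j,j'$ be embeddings with $j(c)\neq j'(c)$. By Lemma~\ref{exist}, choose rigid $\delta,\delta'$ representing distinct probes not below $\bt$, whose ranges contain $c$ and are contained in $\ran\xi$. Let $Q$ consist of their degrees, and put
\begin{align*}
\bv&=\deg(\xi\vee\delta), & \bw&=\deg(\xi\vee\delta'),\\
\bs&=\deg(\xi\vee\delta\vee\delta'), & \bu&=\deg(\tau\vee j\delta\vee j'\delta').
\end{align*}
The embeddings $j,j'$ show that $\bv,\bw\leq\bu$. Suppose $\deg\lambda$ is an upper bound of $\bv,\bw$, and let $h,h'$ embed $\delta,\delta'$ in $\lambda$. By Lemma~\ref{atoms}(2) and (3), each of $\delta,\delta'$ has only the obvious embedding in the displayed representatives of $\bs$ and $\bu$. So $\deg\lambda\leq\bs$ implies $h(c)=h'(c)$, whereas $\deg\lambda\leq\bu$ implies $h(c)\neq h'(c)$.
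\end{proof}

\begin{thm}\label{sqdef}
The set of infinite rigid degrees of $\bD$, and the relation $\sqsubseteq$ on this set, are definable.
\end{thm}

\begin{proof}
An infinite $\bx$ is rigid if and only if, for every admissible $Q$, the $Q$-extensions of $\bx$ form an upper semilattice. This follows from Lemma~\ref{semilattice}, and from Lemma~\ref{two} with $\tau=\xi$.

Let $\bx\leq\bt$ be infinite and rigid. We show that $\bx\sqsubseteq\bt$ if and only if, for every set $Q$ of one or two probes not below $\bt$ and every $Q$-extension $\bu$ of $\bt$:
\begin{itemize}
\item[(a)] the $Q$-extensions of $\bx$ below $\bu$ are closed under the join of Lemma~\ref{semilattice};
\item[(b)] each member of $Q$ below $\bu$ is below some $Q$-extension $\bv\leq\bu$ of $\bx$.
\end{itemize}
If $\bx\sqsubseteq\bt$, then $\bx\sqsubseteq\bu$ by Lemma~\ref{semilattice}. Take representatives $\xi\leq\upsilon$ of $\bx,\bu$. The $Q$-extensions of $\bx$ below $\bu$ have representatives between $\xi$ and $\upsilon$, which gives (a). For (b), take $\bv=\deg(\xi\vee\delta)$, where $\delta\leq\upsilon$ represents the probe.

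Conversely, assume (a) and (b), and take representatives $\xi\leq\tau$ of $\bx,\bt$. By (a) and Lemma~\ref{two}, the identity is the only embedding of $\xi$ in $\tau$. Let $c\in\ran\tau$, and let $\delta$ be a rigid representative of a probe $\bp\nleq\bt$ with $c\in\ran\delta\subseteq\ran\tau$. By (b), there is $\sigma\leq\tau\vee\delta$ whose degree is a $\{\bp\}$-extension of $\bx$ above $\bp$. The embedding of $\xi$ in $\sigma$ is onto, by Lemma~\ref{semilattice}. It is also an embedding in $\tau$, by Lemma~\ref{atoms}(1) and (N2), so it is the identity. Thus $\ran\sigma=\ran\xi$. Finally, $\delta$ embeds in $\sigma$, and by Lemma~\ref{atoms}(3) it does so by the identity. Hence $c\in\ran\xi$.
\end{proof}

\section{Coding permutations and numberings}\label{sec:coding}

Fix a countably infinite set $A$. Let $\cN$ be the set of all numberings with values in $A$, except that we omit the light ones when $\bD=\Dark$. Let $\cR$ be the set of rigid numberings with range $A$ and degree in $\bD$, taken up to $\equiv$. The group $\Sym(A)$ acts on both sets by composition. By Observation~\ref{obs:rigid}, the action on $\cR$ is free, and its orbits correspond to the infinite rigid degrees of $\bD$.

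\subsection{Generic numberings}

\begin{lemma}\label{generic}
For every countable $\cS\subseteq\cN$ there is $\zeta\in\cR$ such that, for all $\lambda,\nu\in\cS$:
\begin{itemize}
\item[(G1)] if $\lambda\leq\nu\vee\zeta$, then $\lambda\leq^*\nu$;
\item[(G2)] if $\lambda$ has finitely many computable classes and $j$ embeds $\lambda$ in $\nu\vee\zeta$, then $j\lambda\leq^*\nu$;
\item[(G3)] the identity is the only embedding of $\zeta$ in $\nu\vee\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\cS\neq\emptyset$. Let $\delta$ be a rigid atom with range $A$ whose degree is not below that of any member of $\cS$. If $\bD\neq\Light$, then $\zeta=\delta$ works by Lemma~\ref{atoms}.

If $\bD=\Light$, let $\zeta=\iota\vee\delta$ for a bijection $\iota\colon\omega\to A$ to be chosen. Since $\delta$ is onto $A$, Lemma~\ref{atoms}(2) and (3) give (G3), and in particular $\zeta\in\cR$. By Lemma~\ref{atoms}(1) and (N2), it suffices to prove (G1) and (G2) with $\iota$ in place of $\zeta$. So we build $\iota$ by finite injective extensions, defeating every triple $\lambda,\nu,f$ in which $f$ is computable and takes infinitely many odd values.

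Choose $n$ with $f(n)=2m+1$ and $\iota(m)$ undefined. For (G1), set $\iota(m)\neq\lambda(n)$. For (G2), we can choose $n$ so that, in addition, the computable set $f^{-1}(2m+1)$ is not a class of $\lambda$. If this set meets two classes, then $f$ cannot reduce $E_\lambda$ to $E_{\nu\vee\iota}$. Otherwise there is $n'$ with $\lambda(n')=\lambda(n)$ and $f(n')\neq f(n)$. If $f(n')$ is odd, the injectivity of $\iota$ defeats $f$. If $f(n')=2m'$, set $\iota(m)\neq\nu(m')$. Interleaving further steps makes $\iota$ total and onto.
\end{proof}

We call such a $\zeta$ \emph{generic for} $\cS$. By (G2), (G3), and (N2), if $\eta\leq\upsilon$ belong to $\cS\cap\cR$ and $\deg\eta\sqsubseteq\deg\upsilon$, then
\begin{equation}\label{eq:generic}
\deg\eta\sqsubseteq\deg(\upsilon\vee\zeta)\quad\text{and}\quad\deg\zeta\sqsubseteq\deg(\upsilon\vee\zeta).
\end{equation}

\subsection{Coding permutations}
Let $\by,\by'\in\bD$ be infinite and rigid. A \emph{link} from $\by$ to $\by'$ is a degree $\bu\in\bD$ with $\by\sqsubseteq\bu$ and $\by'\sqsubseteq\bu$. Given a representative $\eta\in\cR$ of $\by$, there are unique representatives $\upsilon,\eta'\in\cR$ of $\bu,\by'$ with $\eta,\eta'\leq\upsilon$. We say that $\bu$ \emph{carries} $\eta$ to $\eta'$. Then $\bu$ also carries $\eta'$ to $\eta$, and $\pi\eta$ to $\pi\eta'$ for each $\pi\in\Sym(A)$. Comparable links from $\by$ to $\by'$ carry $\eta$ to the same numbering.

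Call $\eta,\eta'\in\cR$ \emph{compatible} if some link carries $\eta$ to $\eta'$. By Observation~\ref{obs:unique}, the least such link is then $\deg(\eta\vee\eta')$. By~\eqref{eq:generic}, a numbering generic for $\cS$ is compatible with every member of $\cS\cap\cR$.

A \emph{path} of length $n$ is a sequence $(\by_0,\bu_1,\by_1,\dots,\bu_n,\by_n)$ in which $\bu_i$ is a link from $\by_{i-1}$ to $\by_i$. It carries a representative $\eta_0\in\cR$ of $\by_0$ successively to representatives $\eta_1,\dots,\eta_n$. It is \emph{closed} if $\eta_n\equiv\eta_0$; this does not depend on the choice of $\eta_0$.

\begin{lemma}\label{closed}
For each $n\geq1$, the set of closed paths of length $n$ is definable without parameters.
\end{lemma}

\begin{proof}
We show that a path with $\by_n=\by_0$ is closed if and only if there are an infinite rigid $\bz$, links $\bv_i$ from $\by_i$ to $\bz$ for $0\leq i\leq n$, and degrees $\bw_1,\dots,\bw_n$ such that $\bv_n=\bv_0$ and, for $1\leq i\leq n$,
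\[
\bu_i,\bv_{i-1},\bv_i\leq\bw_i\quad\text{and}\quad\by_{i-1},\by_i,\bz\sqsubseteq\bw_i .
\]
This suffices, by Theorem~\ref{sqdef}.

If the path is closed, let $\upsilon_i\geq\eta_{i-1},\eta_i$ represent $\bu_i$, and let $\zeta$ be generic for all the $\eta_i$ and $\upsilon_i$. By~\eqref{eq:generic}, we can take $\bz=\deg\zeta$, $\bv_i=\deg(\eta_i\vee\zeta)$, and $\bw_i=\deg(\upsilon_i\vee\zeta)$.

Conversely, let $\bv_0$ carry $\eta_0$ to $\zeta$. If $\bv_{i-1}$ carries $\eta_{i-1}$ to $\zeta$, then the representative of $\bw_i$ above $\eta_{i-1}$ lies above both $\eta_i$ and $\zeta$. So $\bw_i$ carries $\eta_i$ to $\zeta$, and hence so does $\bv_i$. By induction, $\bv_n=\bv_0$ carries $\zeta$ both to $\eta_n$ and to $\eta_0$.
\end{proof}

Now fix an infinite rigid $\bx\in\bD$ and a representative $\xi\in\cR$. Until the end of the proof of Theorem~\ref{main}, our formulas may use $\bx$ as a parameter, but they do not otherwise depend on it.

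We code $\eta\in\cR$ by any path of length $2$ that carries $\xi$ to $\eta$. There is such a path, passing through a numbering generic for $\{\xi,\eta\}$. Two paths starting at $\bx$ carry $\xi$ to the same numbering exactly when they end at the same degree and the first, followed by the reverse of the second, is closed. By Lemma~\ref{closed}, equality in $\cR$ is therefore definable on codes. So are the map $\eta\mapsto\deg\eta$ and the relation ``$\bu$ carries $\eta$ to $\eta'$''. Hence compatibility is definable, and so is $\deg(\eta\vee\eta')$ for compatible $\eta,\eta'$.

We code $\pi\in\Sym(A)$ by the codes of $\pi\xi$; these are exactly the paths of length $2$ from $\bx$ to $\bx$. A code of $\pi$ followed by a code of $\eta$ is a path carrying $\xi$ to $\pi\eta$. Thus the action of $\Sym(A)$ on $\cR$ is definable, and therefore so is the group operation.

\subsection{Coding arbitrary numberings}
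For $\eta,\eta'\in\cR$, let
\[
J(\eta,\eta')=\{\lambda:\lambda\leq\eta\text{ and }\lambda\leq\eta'\}.
\]
This is a countable subset of $\cN$, and it is closed downwards under $\leq^*$ in $\cN$, by (N2). We call $(\eta,\eta')$ a \emph{name} of $\nu\in\cN$ if $J(\eta,\eta')=\{\lambda\in\cN:\lambda\leq^*\nu\}$. We say that $\zeta\in\cR$ \emph{suits} the pair $(\eta,\eta')$ if it is compatible with both $\eta$ and $\eta'$.

\begin{thm}\label{names}
Every $\nu\in\cN$ has a name. The set of names is definable, as are the relation $\leq^*$ and the action of $\Sym(A)$ on the numberings named. Moreover, there is a definable relation $\bd\lhd N$ between degrees and names, closed downwards in $\bd$, such that whenever $N$ is a name of $\nu$:
\begin{enumerate}
\item if $\bd\leq\deg\nu$, then $\bd\lhd N$;
\item if $\bd\lhd N$ and $\bd$ has a representative with no computable class, then $\bd\leq\deg\nu$.
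\end{enumerate}
\end{thm}

\begin{proof}
Let $\zeta$ be generic for $\{\nu\}$, and let $\zeta'$ be generic for $\{\lambda:\lambda\leq\nu\vee\zeta\}$. By (G3), both $\nu\vee\zeta$ and $\nu\vee\zeta'$ are in $\cR$, and by (G1) they form a name of $\nu$.

If $\zeta$ suits a pair $(\eta,\eta')$, consider the definable set
\[
T_\zeta=\{\bt:\deg\zeta\leq\bt,\ \bt\leq\deg(\eta\vee\zeta),\ \bt\leq\deg(\eta'\vee\zeta)\}.
\]
By Observation~\ref{obs:unique}, the members of $T_\zeta$ are the degrees of the numberings $\tau\geq\zeta$ lying below both $\eta\vee\zeta$ and $\eta'\vee\zeta$, and they are ordered as these numberings are. Two applications of (N1) show that such $\tau$ are, up to $\equiv$, the joins $\lambda\vee\zeta$ with $\lambda\in J(\eta,\eta')$.

So if $(\eta,\eta')$ is a name of $\nu$, then each $T_\zeta$ has a greatest element, namely $\deg(\nu\vee\zeta)$. Conversely, suppose each $T_\zeta$ has a greatest element, and take $\zeta$ generic for $J(\eta,\eta')\cup\{\eta,\eta'\}$. The greatest element is $\deg(\nu\vee\zeta)$ for some $\nu\in J(\eta,\eta')$. By (G1), every $\lambda\in J(\eta,\eta')$ satisfies $\lambda\leq^*\nu$. Hence names are definable, and so is $\deg(\nu\vee\zeta)$ as a function of a name of $\nu$ and a $\zeta$ which suits it.

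Given names of $\nu$ and $\mu$, we have $\nu\leq^*\mu$ if and only if $\deg(\nu\vee\zeta)\leq\deg(\mu\vee\zeta)$ for every $\zeta$ suiting both names. One direction holds because $\zeta$ is onto $A$. For the other, take $\zeta$ generic and apply Observation~\ref{obs:unique} and (G1). If $(\eta,\eta')$ is a name of $\nu$, then $(\pi\eta,\pi\eta')$ is a name of $\pi\nu$, so the action is definable.

Finally, for a name $N$ of $\nu$, let $\bd\lhd N$ mean that $\bd\leq\deg(\nu\vee\zeta)$ for every $\zeta$ which suits $N$. Then (1) is clear. For (2), take $\lambda\in\cN$ representing $\bd$ with no computable class, and take $\zeta$ generic for $\lambda$, $\nu$, and the two members of $N$. An embedding $j$ of $\lambda$ in $\nu\vee\zeta$ satisfies $j\lambda\leq^*\nu$ by (G2), and so $j\lambda\leq\nu$ by (N2).
\end{proof}

\section{Biinterpretability with second-order arithmetic}\label{sec:biint}

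We can now state and prove the main result.

\begin{thm}\label{main}
Let $\bD$ be $\ER$, $\Light$, or $\Dark$.
\begin{enumerate}
\item A relation $P\subseteq\bD^n$ is definable in $\bD$ without parameters if and only if the set of tuples of equivalence relations whose degrees satisfy $P$ is definable in second-order arithmetic without parameters.
\item $\bD$ is biinterpretable with second-order arithmetic without parameters.
\item The only automorphism of $\bD$ is the identity.
\end{enumerate}
\end{thm}

\subsection{Our strategy}
The group $\Sym(A)$ gives a model of second-order arithmetic, in which functions $\omega\to A$ can be coded. These functions also have names, in the sense of Section~\ref{sec:coding}. The task is to match codes with names.

The key point is that one reduction can be iterated uniformly. Suppose $\mu$ is invariant under a permutation $s$ and $g\leq\mu$. Then the numbering $k\mapsto s^k(g(k))$ is also below $\mu$. If $s$ moves the range of $g$ through disjoint copies of itself, then the mere \emph{range} of this numbering records the function $g$, and ranges are visible to the symmetric group. An infinite orbit of a single permutation makes $\mu$ light, however. To treat $\Dark$ at the same time, we replace the powers of $s$ by suitable words in two permutations.

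\subsection{Coding arithmetic}
We recall the argument from the theory of symmetric groups~\cite{McKenzie,Shelah}. An involution $t\in\Sym(A)$ is a transposition if and only if $(tt')^6=1$ for all its conjugates $t'$. Two noncommuting transpositions $t,t'$ code the point they both move. The transpositions moving that point are $t$, $t'$, and those other than $tt't$ which commute with neither. So the group interprets $A$ and the action on $A$. Every subset of $A$ is the fixed-point set of a permutation or the complement of one, so we can quantify over subsets.

Choose $s\in\Sym(A)$ with a single orbit, and choose $o\in A$; the set of such pairs is definable. These parameters identify $A$ with $\mathbb Z$. Set quantifiers define the order. Permutations compare the sizes of finite intervals, which defines addition. Set quantifiers then define divisibility, and hence multiplication. We obtain the standard model of second-order arithmetic, in which all functions $\omega\to A$ are coded and permutations can be evaluated. We now allow $s$ and $o$ as parameters too.

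\begin{lemma}\label{range}
The relation $\ran\nu=^*S$, between names of numberings $\nu$ and sets $S\subseteq A$, is definable.
\end{lemma}

\begin{proof}
Let $C\subseteq A$ be infinite. Then $C\cap\ran\nu$ is finite if and only if there is a cofinite subset $C'$ of $C$ such that $\pi\nu\equiv^*\nu$ for every $\pi$ fixing $A\smallsetminus C'$ pointwise. Indeed, if $C'\cap\ran\nu$ is infinite, these $\pi$ yield uncountably many functions $\pi\nu$, while only countably many members of $\cN$ are $\leq^*\nu$. Finally, $\ran\nu=^*S$ if and only if the two sets have finite intersection with the same infinite sets $C$.
\end{proof}

\subsection{Recognizing numberings}
Let $\Gamma$ be the free group on generators $a,b$. We use the following standard facts; see~\cite{KapM} for the first three and~\cite{Neumann} for the last.
\begin{itemize}
\item For finitely generated subgroups of $\Gamma$, membership and finiteness of the index are uniformly decidable.
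\item (M.~Hall) Each finitely generated subgroup is an intersection of subgroups of finite index.
\item (Schreier) A subgroup of finite index $m$ has rank $m+1$.
\item (B.~H.~Neumann) A group is not a finite union of cosets of subgroups of infinite index.
\end{itemize}

\begin{lemma}\label{words}
There is a computable sequence $(w_k)_{k\in\omega}$ in $\Gamma$ such that:
\begin{enumerate}
\item every subgroup of finite index contains $w_k$ for almost all $k$;
\item if $H$ is finitely generated and of infinite index, then for almost all $k$ we have $w_kH\neq w_jH$ for all $j\neq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Effectively list the finitely generated subgroups of infinite index as $H^0,H^1,\dots$. Let $\Gamma_k$ be the intersection of the kernels of all actions of $\Gamma$ on a set of size $k$. It has finite index and is uniformly decidable. Let $w_k$ be the first element of $\Gamma_k$ outside all cosets $w_jH^i$ with $i,j<k$. Such an element exists, since otherwise finitely many translates of these cosets would cover $\Gamma$.
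\end{proof}

\begin{defn}
Let $\nu\in\cN$ and $g\colon\omega\to A$. We say that $\nu$ \emph{captures} $g$ if the following holds for every action of $\Gamma$ on $A$. Whenever $\mu\in\cN$ has cofinite range, $\nu\leq^*\mu$, and $a\mu\equiv^*\mu\equiv^*b\mu$, there is $\lambda\in\cN$ with $\lambda\leq^*\mu$ and
\[
\ran\lambda=^*\{w_k\cdot g(k):k\in\omega\}.
\]
\end{defn}

An action of $\Gamma$ is just a pair of permutations. So by Theorem~\ref{names} and Lemma~\ref{range}, capturing is a definable relation between names of $\nu$ and codes of $g$.

\begin{thm}\label{capture}
If $\ran\nu\cup\ran g$ is coinfinite in $A$, then $\nu$ captures $g$ if and only if $g\leq^*\nu$.
\end{thm}

\begin{proof}
Suppose $g\leq^*\nu$, and let an action and $\mu$ be given. Joining finitely many constants to $\mu$, we may assume that it is onto $A$. By (N2), the numberings $g$, $a^{\pm1}\mu$, and $b^{\pm1}\mu$ are all $\leq\mu$. Composing these five reductions as dictated by the word $w_k$ shows that $\lambda(k)=w_k\cdot g(k)$ satisfies $\lambda\leq\mu$.

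Now suppose $g\nleq^*\nu$. Fix an infinite, coinfinite set $B\subseteq A$ containing both ranges. Let $\delta$ be an atom with range $B$ and degree not below $\deg g$, and put $\rho=\nu\vee\delta$. Then $\rho\in\cN$ is onto $B$, and $g\nleq^*\rho$ by Lemma~\ref{atoms}(1).

Identify $\omega$ computably with $\Gamma\times\omega$. For a subgroup $L$ of $\Gamma$, define a numbering onto $(\Gamma/L)\times B$ and a subset of its range by
\[
\mu_L(u,n)=(uL,\rho(n)),\qquad G_L=\{(w_kL,g(k)):k\in\omega\}.
\]
We build $L$ to meet the following countably many requirements.
\begin{itemize}
\item[$R_{W,P}$:] For c.e.\ $W\subseteq\Gamma\times\omega$ and finite $P\subseteq\Gamma$ with $1\in P$, the sets $\mu_L[W]$ and $G_L$ differ at a point whose first coordinate is not in $\{vL:v\in P\}$.
\item[$D_h$:] (Only if $\bD=\Dark$.) For computable $h\colon\omega\to\Gamma\times\omega$, the function $\mu_L\circ h$ is not injective.
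\end{itemize}

\subsubsection*{The construction}
A \emph{condition} is a pair of subgroups $H\subseteq K$, where $H$ is finitely generated of infinite index and $K$ has finite index. It is extended by enlarging $H$ and shrinking $K$. Starting from $(\{1\},\Gamma)$, we treat one requirement at each stage, and we let $L$ be the union of the first coordinates. Thus $H\subseteq L\subseteq K$ for every condition $(H,K)$ that occurs.

\smallskip
\emph{Meeting $R_{W,P}$.} Let $(H,K)$ be the current condition, and put
\[
\mathcal P=\{vH:v\in P\},\qquad\mathcal X=\mathcal P\cup\{w_kH:k\in\omega\}.
\]
Any coset $uH\neq H$ can be \emph{isolated}: we can shrink $K$ so that $uK\neq vK$ for all $vH\in\mathcal X\smallsetminus\{uH\}$. To see this, first use Hall's theorem to arrange $u\notin K$. By Lemma~\ref{words}(1), this takes care of all but finitely many members of $\mathcal X$, and Hall's theorem takes care of the rest. After this, $uL=vL$ with $vH\in\mathcal X$ implies $uH=vH$.

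Suppose first that some $(u,n)\in W$ has $uH\notin\mathcal P$ and $(uH,\rho(n))\notin G_H$. Isolate $uH$. Then $(uL,\rho(n))\in\mu_L[W]\smallsetminus G_L$, and the requirement is met.

Otherwise, every $(u,n)\in W$ has $uH\in\mathcal P$ or $(uH,\rho(n))\in G_H$; in particular, $uH\in\mathcal X$. By Lemma~\ref{words}(2), for all large $k$ the coset $w_kH$ is outside $\mathcal P$ and differs from every other $w_jH$. For such $k$,
\[
(u,n)\in W\text{ and }uH=w_kH\quad\text{imply}\quad\rho(n)=g(k).
\]
Membership in $H$ is decidable. So if such a pair $(u,n)$ existed for every large $k$, searching for it would show that $g\leq^*\rho$. Hence there is a large $k$ with no such pair. Isolate $w_kH$. Then $(w_kL,g(k))\in G_L\smallsetminus\mu_L[W]$, and the requirement is met.

\smallskip
\emph{Meeting $D_h$.} Write $h(i)=(u_i,n_i)$, and let $r$ be the rank of $H$. By Hall's theorem, we can shrink $K$ so that its index exceeds $r$. Some left coset of $K$ contains $u_i$ for all $i$ in an infinite computable set. Since $\rho$ is not light, this set contains $i\neq j$ with $\rho(n_i)=\rho(n_j)$. Replace $H$ by $H'=\langle H,u_i^{-1}u_j\rangle\subseteq K$. The rank of $H'$ is at most $r+1$, while by Schreier's formula every finite-index subgroup of $K$ has rank greater than $r+1$. So $(H',K)$ is a condition, and it ensures $\mu_L(h(i))=\mu_L(h(j))$.

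\subsubsection*{The verification}
The requirements $R_{W,P}$ imply that $L$ has infinite index, and that $\mu_L[W]\neq^*G_L$ for every c.e.\ set $W$. Since $B$ is coinfinite, we can identify $A$ with $(\Gamma/L)\times B$ so that each $c\in B$ is identified with $(L,c)$. Let $\Gamma$ act on the first coordinate. Then $\mu_L$ is onto $A$, and it belongs to $\cN$, by the requirements $D_h$ when $\bD=\Dark$. Also $\nu\leq\mu_L$ and $a\mu_L\equiv\mu_L\equiv b\mu_L$. Every $\lambda\in\cN$ with $\lambda\leq^*\mu_L$ is $\leq\mu_L$, so its range is $\mu_L[W]$ for a c.e.\ set $W$. But $\{w_k\cdot g(k):k\in\omega\}=G_L$. Hence $\nu$ does not capture $g$.
\end{proof}

\begin{cory}\label{match}
The relation ``$N$ is a name of $f$'', between names and codes of functions $f\colon\omega\to A$ with coinfinite range, is definable.
\end{cory}

\begin{proof}
Let $N$ be a name of $\nu$. By Theorem~\ref{capture}, $\nu\equiv^*f$ if and only if $\ran\nu=^*\ran f$ and, for every $g$ with $\ran g\subseteq^*\ran f$, $\nu$ captures $g$ exactly when $g\leq^*f$. For the implication from right to left, take $g=f$ and $g=\nu$. The condition $g\leq^*f$ is arithmetical in the codes.
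\end{proof}

\subsection{Recognizing degrees}
Call $f\colon\omega\to A$ \emph{proper} if its range is coinfinite and $\deg f\in\bD$. Call it \emph{clean} if, in addition, it has no computable class. Both properties are arithmetical, and every degree in $\bD$ has a proper representative.

\begin{lemma}\label{degree}
The map sending the code of a proper $f$ to $\deg f$ is definable.
\end{lemma}

\begin{proof}
First let $f$ be clean. For $\bc\in\bD$, we claim that $\deg f\leq\bc$ if and only if $E_f\leq_cE_{f'}$ for every proper $f'$ which has a name $N$ with $\bc\lhd N$. If $\deg f\leq\bc\lhd N$, then $\deg f\lhd N$, and Theorem~\ref{names}(2) gives $E_f\leq_cE_{f'}$. For the converse, let $f'$ represent $\bc$ and use Theorem~\ref{names}(1). By Corollary~\ref{match}, the set of such $\bc$ is definable from the code of $f$, and $\deg f$ is its least element.

Next, suppose $\bd,\be\in\bD$, $\bd\nleq\be$, and $\be\neq\bId_1$. Let $\nu$ be a proper representative of $\be$. By Lemma~\ref{exist}, there is a rigid atom $\delta$ with the same range as $\nu$ and degree not below $\bd$. Then $\nu\vee\delta$ is clean, by Lemma~\ref{atoms}(3). Its degree bounds $\be$, but it does not bound $\bd$, by Lemma~\ref{atoms}(1) and (N2). So degrees other than $\bId_1$ are determined by the clean functions whose degrees bound them.

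Thus, for a proper nonconstant $f$, $\deg f$ is the unique $\bd\neq\bId_1$ such that
\[
\bd\leq\deg f'\Leftrightarrow E_f\leq_cE_{f'}\qquad\text{for all clean }f'.
\]
The degree $\bId_1$ of the constant functions occurs only in $\ER$, where it is the least element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) A first-order formula about $\bD$ translates directly into second-order arithmetic. Conversely, suppose $\theta$ defines the preimage of $P$ in second-order arithmetic. Then $P(\bd_1,\dots,\bd_n)$ holds if and only if there are parameters $\bx,s,o$ and codes of proper functions $f_1,\dots,f_n$ such that $\deg f_i=\bd_i$ for each $i$, and $\theta(E_{f_1},\dots,E_{f_n})$ holds in the coded model. The permitted parameters form a nonempty set, definable without parameters, and our formulas are correct for every permitted choice. So by Lemma~\ref{degree} this is a parameter-free definition of $P$.

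(2) By Lemma~\ref{exist}, fix arithmetical rigid atoms $\delta,\delta'$ with range $\omega$ and distinct degrees. For $X\subseteq\omega$, let $\pi_X$ be the permutation exchanging $2n$ and $2n+1$ exactly when $n\in X$. Put $\nu_X=\delta\vee\pi_X\delta'$, and join this with the identity numbering of $\omega$ if $\bD=\Light$. Then $\deg\nu_X\in\bD$. By Lemma~\ref{atoms}, applied to $\delta$, any embedding of $\nu_X$ in $\nu_Y$ is the identity. It then gives $\pi_X\delta'\leq\nu_Y$, and the same lemma, applied to $\pi_Y\delta'$, gives $\pi_X=\pi_Y$. So $X\mapsto\deg\nu_X$ is injective.

Represent the set $X$ by $\deg\nu_X$ and the number $n$ by $\deg\nu_{\{n\}}$. The map $X\mapsto\nu_X$ is arithmetical. So by (1), the two sorts, the induced relations $+$, $\times$, $\in$, and the relation ``$X$ codes an equivalence relation of degree $\bd$'' are all definable in $\bD$ without parameters.

(3) An automorphism of $\bD$ induces an automorphism of this standard model, so it fixes every $\deg\nu_X$. It also preserves the coding relation, so it fixes every degree.
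\end{proof}

Recall that $R$ is \emph{self-full} if every reduction of $R$ to itself hits all of its classes. This property, like that of being a universal ceer, is arithmetical.

\begin{cory}\label{questions}
The following are definable in $\ER$ without parameters:
\begin{enumerate}
\item the substructure $\Ceers$ and the degree of the universal ceers;
\item the set of self-full degrees;
\item the uniform join, and the set of degrees of $\Sigma^0_n$, $\Pi^0_n$, $\Sigma^1_n$, or $\Pi^1_n$ equivalence relations, for each $n$;
\item the degree of any equivalence relation definable in second-order arithmetic without parameters.
\end{enumerate}
Moreover, no nontrivial automorphism of $\Ceers$ extends to $\ER$.
\end{cory}

\begin{thebibliography}{99}

\bibitem{ABS} U.~Andrews, D.~F.~Belin, and L.~San Mauro, \emph{On the structure of computable reducibility on equivalence relations of natural numbers}, J. Symb. Log. 88 (2023), 1038--1063; arXiv:2105.12534.

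\bibitem{ASS} U.~Andrews, N.~Schweber, and A.~Sorbi, \emph{The theory of ceers computes true arithmetic}, Ann. Pure Appl. Logic 171 (2020), 102811.

\bibitem{AS} U.~Andrews and A.~Sorbi, \emph{Joins and meets in the structure of ceers}, Computability 8 (2019), 193--241.

\bibitem{Ershov} Yu.~L.~Ershov, \emph{Theory of Numberings} (Russian), Nauka, Moscow, 1977.

\bibitem{Friedberg} R.~M.~Friedberg, \emph{Three theorems on recursive enumeration}, J. Symb. Log. 23 (1958), 309--316.

\bibitem{GG} S.~Gao and P.~Gerdes, \emph{Computably enumerable equivalence relations}, Studia Logica 67 (2001), 27--59.

\bibitem{KapM} I.~Kapovich and A.~Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra 248 (2002), 608--668.

\bibitem{KM} A.~A.~Klyachko and A.~K.~Mongush, \emph{Residually finite algorithmically finite groups, their subgroups and direct products}, arXiv:1402.0887.

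\bibitem{McKenzie} R.~McKenzie, \emph{On elementary types of symmetric groups}, Algebra Universalis 1 (1971), 13--20.

\bibitem{MO} A.~Myasnikov and D.~Osin, \emph{Algorithmically finite groups}, J. Pure Appl. Algebra 215 (2011), 2789--2796.

\bibitem{Neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{OpenAI} OpenAI, \emph{Rigidity of the Turing degrees}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Shelah} S.~Shelah, \emph{First order theory of permutation groups}, Israel J. Math. 14 (1973), 149--162.

\bibitem{Simpson} S.~G.~Simpson, \emph{First-order theory of the degrees of recursive unsolvability}, Ann. of Math. 105 (1977), 121--139.

\bibitem{Slaman} T.~A.~Slaman, \emph{Global properties of the Turing degrees and the Turing jump}, in Computational Prospects of Infinity, Part I, World Scientific, 2008.

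\end{thebibliography}

\end{document}
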